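\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\lam{\lambda}
\def\na{\nabla}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\M{\mathcal M}

\title{Sharp conditions for the existence of maximizers of perturbed critical Sobolev functionals under constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 46E35, 26D10, 35B33.}
\footnotetext{\emph{Key words and phrases}: critical Sobolev embedding, inhomogeneous constraints, maximizers.}
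\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We maximize $\|u\|_p^p+\al\|u\|_{p^*}^{p^*}+\be\int G(|u|)$ in $W^{1,p}(\R^N)$, $1<p<N$, under the constraint $\|\na u\|_p^a+\|u\|_p^b=1$. The case $\be=0$, $a=b$ was solved by V.~H.~Nguyen. We prove that maximizers exist above a threshold $\be_*$ and do not exist below it. This holds for every nonnegative subcritical $G$ if and only if $N\le p^2$, and it holds in all dimensions for a class of $G$ containing the subcritical powers. For this class and all $N,p,a,b,\al$, we give an explicit necessary and sufficient growth condition on $G$ for $\be_*>0$. A second critical dimension, $N=p^{3/2}$, appears in it. The supremum is also attained at a positive threshold unless the growth of $G$ is borderline, in which case both outcomes occur.
\end{abstract}

\section{Introduction}
Throughout, $N\ge2$, $1<p<N$, $p^*=Np/(N-p)$ and $p'=p/(p-1)$. Fix $a,b>0$ and put
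\[
\Sigma=\{u\in W^{1,p}(\R^N):\ \|\na u\|_p^a+\|u\|_p^b=1\}.
\]
We always assume that
\begin{description}
\item[(G0)] $G:[0,\infty)\to[0,\infty)$ is continuous, $G\not\equiv0$, $G(t)=o(t^p)$ as $t\to0$, and $G(t)=o(t^{p^*})$ as $t\to\infty$,
\end{description}
and we write $\G(u)=\int_{\R^N}G(|u|)\,dz$. For $\al>0$ and $\be\ge0$, the subject of this paper is the problem
\begin{equation}\label{eq:problem}
D(\be)=\sup_{u\in\Sigma}J_\be(u),\qquad J_\be(u)=\|u\|_p^p+\al\|u\|_{p^*}^{p^*}+\be\,\G(u).
\end{equation}

Problems of this kind arose from the Moser--Trudinger inequality on $\R^N$. Ishiwata and Wadade treated the subcritical functional $\|u\|_p^p+\be\|u\|_q^q$, $p<q<p^*$, for $a=b$ in \cite{IW1} and for general $a,b$ in \cite{IW2}. Nguyen \cite{Nguyen} solved the critical problem $D(0)$ for $a=b$ by reducing it to a function of one variable. His method was carried over to $BV$, with general $a,b$, in \cite{IW3}. For exponential growth, inhomogeneous constraints and more general integrands are studied in \cite{IIW,IW4,IMNS,CJLZ}. For $1<p<N$, the results on \eqref{eq:problem} known to us concern a single power added to $\|u\|_p^p$.

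We recall the sharp Sobolev inequality \cite{Aubin,Talenti,CNV}
\begin{equation}\label{eq:Sob}
\|u\|_{p^*}\le S\|\na u\|_p,\qquad u\in\dot W^{1,p}(\R^N).
\end{equation}
Equality holds exactly for the multiples and translates of $U_\ep=\ep^{-(N-p)/p}U(\cdot/\ep)$, where $U$ is the positive multiple of $(1+|z|^{p'})^{-(N-p)/p}$ with $\|\na U\|_p=1$. One has $U\in L^p$ if and only if $N>p^2$. Set
\[
K=\al S^{p^*},\qquad f(s)=(1-s)^{p/b}+Ks^{p^*/a},\qquad \M=\{s\in[0,1]:\ f(s)=\max_{[0,1]}f\}.
\]
The reduction in \cite{Nguyen} is the identity $D(0)=\max f$ (see Lemma \ref{lem:basic}). For $a=b=\ga$ let
\[
\al_\ga=S^{-p^*}\inf_{0<s<1}\big(1-(1-s)^{p/\ga}\big)s^{-p^*/\ga}.
\]

\begin{theorem}[Nguyen \cite{Nguyen}]\label{thm:N}
Let $a=b=\ga$. If $N\le p^2$, then $D(0)$ is never attained. If $N>p^2$, then $D(0)$ is attained exactly when $\ga\ge p^*$ and $\al>\al_\ga$, or $p<\ga<p^*$ and $\al\ge\al_\ga$.
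\end{theorem}

For $\be>0$ this reduction is not available, even when $G(t)=t^q$, because the Sobolev and Gagliardo--Nirenberg inequalities have no common extremal. A maximizing sequence may vanish, concentrate, or do both while keeping a nonzero weak limit. The natural threshold is
\begin{equation}\label{eq:beta}
\be_*=\inf\Big\{\frac{D(0)-J_0(u)}{\G(u)}:\ u\in\Sigma,\ \G(u)>0\Big\}\in[0,\infty).
\end{equation}
Thus $D(\be)=D(0)$ for $0\le\be\le\be_*$, and $D(\be)>D(0)$ for $\be>\be_*$. We shall also use the condition
\begin{description}
\item[(G1)] $G(t)/t^{p^*}$ is nonincreasing, $G(t)/t^{p^*}\to\infty$ as $t\to0$, and $G(t)/t^p\to\infty$ as $t\to\infty$.
\end{description}
Every finite positive combination of powers $t^q$, $p<q<p^*$, satisfies (G0) and (G1).

\begin{theorem}\label{thm:threshold}
Let $a,b,\al>0$ and assume {\rm(G0)}.
\begin{description}
\item[(1)] If $N\le p^2$, or if {\rm(G1)} holds, then $D(\be)$ is attained for every $\be>\be_*$ and is not attained for $0\le\be<\be_*$.
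\item[(2)] Let $N>p^2$, $a>p^*$ and $G=0$ on $[0,1]$. For all sufficiently small $\al,\be>0$ we have $\be_*=0$, but $D(\be)$ is not attained.
\end{description}
\end{theorem}

So the dimensions in which Theorem \ref{thm:N} gives no maximizer are exactly those in which the threshold principle needs no structural hypothesis.

Our main result determines when $\be_*>0$. If $\M\ne\{0\}$, define
\[
\theta=\begin{cases}
0&\text{if }\M\cap(0,1)\ne\emptyset,\\
1/2&\text{if }\M\cap(0,1)=\emptyset,\ b=p\text{ and }Kp^*=a,\\
p/b&\text{otherwise.}
\end{cases}
\]
In the last case $b\le p$ necessarily, so $\theta\ge1$. Put
\[
q_0=\frac{N(p-1)}{N-p},\qquad q_+=p^*-\frac{p^2}{\theta(N-p)+(p^2-N)_+},\qquad
q_-=\begin{cases}p+\dfrac{p^2(1-\theta)}{N-\theta(N-p)},&\theta<1,\\ p,&\theta\ge1.\end{cases}
\]
The exponent $q_+$ is used only when its denominator is positive. The following two conditions correspond to vanishing and to concentration.
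\begin{description}
\item[(V)] $G(t)=O(t^{p+ap/N})$ as $t\to0$.
\item[(C)] One of the following holds:
\begin{description}
\item[(C1)] $N>p^2$, $\theta>1$, and $G(t)=O(t^{q_+})$ as $t\to\infty$;
\item[(C2)] $N=p^2$, $\theta>1$, and $G(t)=O(t^{q_+}(\log t)^{1/\theta})$ as $t\to\infty$;
\item[(C3)] $N<p^2$, $q_+>q_0$, $G(t)=O(t^{q_-})$ as $t\to0$, and $G(t)=O(t^{q_+})$ as $t\to\infty$;
\item[(C4)] $N<p^2$, $q_+=q_0$, and $\int_0^\infty G(t)t^{-q_0-1}dt<\infty$.
\end{description}
\end{description}
We say that (V), or (C), holds \emph{strictly} if (V), or one of (C1)--(C3), holds with every $O$ replaced by $o$.

\begin{theorem}\label{thm:main}
Let $a,b,\al>0$ and assume {\rm(G0)} and {\rm(G1)}.
\begin{description}
\item[(1)] $\be_*>0$ if and only if both of the following are true: {\rm(V)} holds in case $0\in\M$, and {\rm(C)} holds in case $\M\neq\{0\}$. Otherwise $D(\be)$ is attained for every $\be>0$.
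\item[(2)] If the conditions required in {\rm(1)} hold strictly, then $D(\be)$ is attained if and only if $\be\ge\be_*$.
\item[(3)] $D(0)$ is attained if and only if $N>p^2$ and $\M\cap(0,1)\ne\emptyset$.
\end{description}
\end{theorem}

Part (3) is the argument of \cite{Nguyen}. It contains Theorem \ref{thm:N} and is included for completeness. For the constraints of \cite{Nguyen} and a power perturbation, parts (1) and (2) read as follows.

\begin{corollary}\label{cor}
Let $a=b=\ga$ and $G(t)=t^q$ with $p<q<p^*$. Then $\be_*>0$ exactly in the following cases:
\begin{description}
\item[(i)] $\al<\al_\ga$ and $q\ge p+\dfrac{\ga p}N$;
\item[(ii)] $\al>\al_\ga$, $\ga>p$, $N<p^{3/2}$ and $p+\dfrac{p^2}N\le q\le p^*-\dfrac{p^2}{p^2-N}$;
\item[(iii)] $\al>\al_\ga$, $\ga\le p$ and $q\le p^*-\dfrac{\ga p^2}{p(N-p)+\ga(p^2-N)_+}$;
\item[(iv)] $\al=\al_\ga$, and the remaining conditions of {\rm(i)} hold together with those of {\rm(ii)} or {\rm(iii)}.
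\end{description}
If the inequalities imposed on $q$ are strict, then $D(\be_*)$ is attained.
\end{corollary}

For instance, let $\ga>p^*$ and $N\le p^2$, so that $D(0)$ is never attained. If $N\ge p^{3/2}$, an arbitrarily small positive multiple of any subcritical power restores a maximizer. If $N<p^{3/2}$, this fails precisely for $q$ in the interval in (ii).

These theorems leave only one point undecided under (G1): the single value $\be=\be_*>0$, when a required growth condition holds but not strictly. Proposition \ref{prop:border} shows that there the answer is not determined by $N,p,a,b,G$ and $\M$.

Several ideas are taken from the theory of critical equations. Testing with truncated Sobolev extremals goes back to Brezis and Nirenberg \cite{BN}. For $\ga=p$ and $N<p^2$, the bound in (iii) is the familiar exponent $p^*-p'$ of \cite{BN,GP}; see \cite{AIKN} for non-existence of ground states in $\R^3$. Related computations with prescribed mass are in \cite{Soave,WW} for $p=2$ and in \cite{DW,FL} for general $p$, where restrictions such as $p<N^{2/3}$ arise from the test functions. That the interaction of a bubble with a nonzero function restores compactness is used in \cite{JL,WW}. We implement this by gluing, which needs no differentiability of $G$. Test functions only give conditions under which $\be_*=0$. The converse rests on Lemma \ref{lem:tail}, a sharp decay estimate for almost extremals of \eqref{eq:Sob}. It is a version, for all $p$ and without boundary condition, of the weak-type remainder estimate of Brezis and Lieb \cite{BL85}.

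Theorem \ref{thm:threshold} is proved in Section 2, and Theorem \ref{thm:main} and its corollary in Section 3. Section 4 discusses the borderline case.

\section{Proof of Theorem \ref{thm:threshold}}
We call a function \emph{symmetric} if it is nonnegative, radial and nonincreasing, and we write $u(r)$ for its profile. The letters $c,C$ denote positive constants independent of the small parameters, and $\asymp$ denotes a two-sided bound with such constants. Let $\omega=|\mathbb S^{N-1}|$ and
\[
k=\frac{N-p}{p-1},\qquad c_0=\omega k^{p-1},\qquad T_u(r)=\int_{|z|>r}|\na u|^p,\qquad \F(u)=\al\|u\|_{p^*}^{p^*}+\be\G(u).
\]
For symmetric $u$ and $0<r<\rho\le\infty$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
u(r)-u(\rho)\le c_0^{-1/p}\big(T_u(r)-T_u(\rho)\big)^{1/p}(r^{-k}-\rho^{-k})^{1/p'}.
\end{equation}
In particular,
\begin{equation}\label{eq:radial}
c_0r^{N-p}u(r)^p\le T_u(r),\qquad\text{and also}\qquad u(r)\le C\|u\|_p\,r^{-N/p}.
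\end{equation}
Equality holds in the first bound exactly when $u=u(r)(r/|z|)^k$ outside $B_r$. Since $U(r)\asymp r^{-k}$ and $|U'(r)|\asymp r^{-k-1}$ for $r\ge1$, we have for $R\ge2\ep$
\begin{equation}\label{eq:mass}
\int_{B_R}U_\ep^p\le C\ep^p\,m\big((\ep/R)^k\big),\qquad
m(\de)=\begin{cases}1,&N>p^2,\\ \log(1/\de),&N=p^2,\\ \de^{-(p^2-N)/(N-p)},&N<p^2.\end{cases}
\end{equation}

Suppose that $u\neq0$ and $\|\na u\|_p^a+\|u\|_p^b\le1$. Symmetric rearrangement, followed by a dilation $u\mapsto u(\cdot/\lam)$ with $\lam\ge1$, produces a symmetric element of $\Sigma$. It multiplies each term of $J_\be$ by $\lam^N$. Hence the constraint in \eqref{eq:problem} may be relaxed to an inequality without changing the supremum or its attainability. Moreover, in \eqref{eq:problem} and \eqref{eq:beta} it suffices to consider symmetric functions.

\begin{lemma}\label{lem:basic}
Let $x,y>0$ with $x^a+y^b=1$. If $\|\na v\|_p\le x$ and $\|v\|_p\le y$, then $y^p+\F(v)\le D(\be)$. Moreover, $D(0)=\max f$, and Theorem \ref{thm:main}{\rm(3)} holds.
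\end{lemma}
\begin{proof}
Since $\F$ is continuous on $W^{1,p}$, we may assume that $v$ has compact support and that both inequalities are strict. Choose $w$ with support disjoint from that of $v$, with $\|w\|_p^p=y^p-\|v\|_p^p$, and so spread out that $\|\na(v+w)\|_p\le x$. Then $D(\be)\ge J_\be(v+w)\ge y^p+\F(v)$.

Applying this to concentrated, compactly supported almost extremals of \eqref{eq:Sob} gives $D(0)\ge\max f$. Conversely, $J_0(u)\le f(\|\na u\|_p^a)$ on $\Sigma$, with equality only for Sobolev extremals. So attainment of $D(0)$ requires $N>p^2$ and a point $s\in\M\cap(0,1)$. In that case $s^{1/a}U_\ep$ lies in $\Sigma$ for a suitable $\ep$, and it is a maximizer.
\end{proof}

In the next three statements we assume that $\be>0$, and that $N\le p^2$ or (G1) holds. We first exclude a bubble on top of a nonzero function.

\begin{lemma}\label{lem:glue}
Let $u\in W^{1,p}(\R^N)\setminus\{0\}$ be symmetric and let $X>0$. There is $v$ with
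\[
\|\na v\|_p^p\le\|\na u\|_p^p+X,\qquad\|v\|_p\le\|u\|_p,\qquad\F(v)>\F(u)+KX^{p^*/p}.
\]
\end{lemma}
\begin{proof}
For small $\rho>0$ put $\tau=c_0\rho^{N-p}u(\rho)^p$ and $\sigma=\tau+\int_{B_\rho}|\na u|^p$. We have
\[
c\rho^{N-p}\le\tau\le C\Big(\int_{B_\rho}u^{p^*}\Big)^{p/p^*}.
\]
Thus $\sigma\to0$ and $\rho^N=o(\sigma)$ as $\rho\to0$. By continuity we can choose $\ep\le\rho/2$ such that $V=(X+\sigma)^{1/p}U_\ep$ satisfies $V(\rho)=u(\rho)$. Then $(\ep/\rho)^k\asymp\tau$. Let $w=V$ in $B_\rho$ and $w=u$ elsewhere. By \eqref{eq:radial}, $T_V(\rho)\ge\tau$, so $\|\na w\|_p^p\le\|\na u\|_p^p+X$.

The decay of $U$ gives $\int_{|z|>\rho}V^{p^*}\le C\tau^{p^*/p}$. The Sobolev inequality for $(u-u(\rho))_+$ gives $\int_{B_\rho}u^{p^*}\le C\sigma^{p^*/p}$. Also $G(t)\le C(1+t^{p^*})$. With $\Gamma=\int_{B_\rho}G(V)$ we obtain
\begin{equation}\label{eq:gain}
\F(w)\ge\F(u)+K(X+\sigma)^{p^*/p}+\be\Gamma-o(\sigma)\ge\F(u)+KX^{p^*/p}+c(\sigma+\Gamma).
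\end{equation}

We claim that $\mu=\int_{B_\rho}V^p$ is $o(\sigma+\Gamma)$. If $N\le p^2$, then \eqref{eq:mass} gives
\[
\mu\le C\rho^p\tau\log(1/\tau)\le C\tau\rho^p\log(1/\rho)=o(\sigma).
\]
If (G1) holds, then $t^p\le C_\eta+\eta G(t)$ for each $\eta>0$, so $\mu\le C_\eta|B_\rho|+\eta\Gamma$. This proves the claim.

Finally let $v=w(\cdot/\lam)$ with $\lam^N=\|u\|_p^p/(\|u\|_p^p+\mu)$. Then $v$ satisfies the two norm bounds, and $\F(v)=\lam^N\F(w)\ge\F(w)-C\mu$. By \eqref{eq:gain}, it has the last property when $\rho$ is small.
\end{proof}

Next we exclude a partial loss of mass.

\begin{lemma}\label{lem:massloss}
Let $u\in W^{1,p}(\R^N)$ be symmetric with $0<\|u\|_p<y$. There is $v$ with $\|\na v\|_p\le\|\na u\|_p$, $\|v\|_p\le y$ and $\F(v)>\F(u)$.
\end{lemma}
\begin{proof}
Under (G1), take $v=\kappa u(\cdot/\lam)$ with $\lam=y/\|u\|_p$ and $\kappa=\lam^{-(N-p)/p}<1$. This preserves $\|\na u\|_p$ and $\|u\|_{p^*}$, and $\|v\|_p=y$. With $\chi(t)=G(t)/t^{p^*}$ we have
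\[
\G(v)=\int u^{p^*}\chi(\kappa u)>\int u^{p^*}\chi(u)=\G(u).
\]
The inequality is strict because $\chi$ is continuous, nonincreasing and unbounded near $0$, and $u$ takes all small positive values.

Now let $N\le p^2$ and put $I(r)=\int_r^\infty|u'(s)|^ps^{N-2}ds$. Given $0<R_1<R_2$, let $\xi(r)$ be the length of $[0,r]\cap[R_1,R_2]$. For $t\geq 0$ define $v_t$ by $v_t(r+t\xi(r))=u(r)$. Then
\[
\|\na v_t\|_p^p=\omega\int_0^\infty|u'|^p(1+t\xi')^{1-p}(r+t\xi)^{N-1}dr,
\]
whose derivative at $t=0$ is
\[
\omega\int_{R_1}^{R_2}\big((N-1)I(r)-(p-1)r^{N-1}|u'(r)|^p\big)dr.
\]
Suppose that this is negative for some $R_1,R_2$. Then $u\not\equiv0$ on $(R_1,R_2)$. The change of variables has Jacobian at least $1$, and greater than $1$ for $r>R_1$, so $\F(v_t)>\F(u)$. Hence $v_t$ is as required for small $t>0$.

Otherwise,
\begin{equation}\label{eq:inner}
-rI'(r)=r^{N-1}|u'(r)|^p\le(k+1)I(r)\quad\text{for a.e. }r.
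\end{equation}
So $r^{k+1}I(r)$ is nondecreasing, and $I(r)\ge cr^{-k-1}$ for large $r$. On the other hand, using \eqref{eq:inner} to bound $|u'|^{p-1}$ in the definition of $I$, we get
\[
I(r)\le CI(r)^{1/p'}\int_r^\infty s^{(N-1)/p-1}|u'(s)|\,ds.
\]
Since $u\in L^p$ is symmetric, $u(s)=o(s^{-N/p})$. Splitting into dyadic intervals shows that the last integral is $o(r^{-1-1/p})$. Thus $I(r)=o(r^{-p-1})$. This is a contradiction, because $N\le p^2$ means $k\le p$.
\end{proof}

\begin{proposition}\label{prop:compact}
If $D(\be)$ has a maximizing sequence of symmetric $u_n\in\Sigma$ with $\G(u_n)\not\to0$, then it is attained.
\end{proposition}
\begin{proof}
Passing to a subsequence, we may assume that $\G(u_n)\ge c$, that $u_n\to u$ weakly in $W^{1,p}$ and a.e., and that $\|\na u_n\|_p\to x$ and $\|u_n\|_p\to y$. Fix $q\in(p,p^*)$. By \eqref{eq:radial} and dominated convergence, $u_n\to u$ in $L^q$, and $\min\{u_n,M\}\to\min\{u,M\}$ in $L^{p^*}$ for each $M>0$. For each $\eta>0$ we have $G(t)\le\eta(t^p+t^{p^*})+C_\eta t^q$. It follows that $\G(u_n)\to\G(u)$. Thus $u\ne0$ and $x,y>0$.

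Along a further subsequence, $\|u_n-u\|_{p^*}\to SX^{1/p}$ for some $X\ge0$. The Brezis--Lieb lemma \cite{BL83} gives
\[
D(\be)=y^p+\F(u)+KX^{p^*/p}.
\]
Letting $n\to\infty$ and then $M\to\infty$ in
\[
\|\na u_n\|_p^p\ge\|\na\min\{u_n,M\}\|_p^p+S^{-p}\|(u_n-M)_+\|_{p^*}^p,
\]
we get $x^p\ge\|\na u\|_p^p+X$, as in \cite{Lions}. Now Lemmas \ref{lem:basic} and \ref{lem:glue} force $X=0$. Then Lemmas \ref{lem:basic} and \ref{lem:massloss} force $\|u\|_p=y$. So $u$ satisfies the relaxed constraint and $J_\be(u)=D(\be)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(1) If $\be>\be_*$, every maximizing sequence satisfies $\be\G(u_n)\ge D(\be)-D(0)-o(1)$, and Proposition \ref{prop:compact} applies. Let $0\le\be<\be_*$ and $u\in\Sigma$. If $\G(u)>0$, then $J_\be(u)<D(0)$ by \eqref{eq:beta}. If $\G(u)=0$, then (G1) fails, so $N\le p^2$, and $J_\be(u)=J_0(u)<D(0)$ by Lemma \ref{lem:basic}.

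(2) Assume $K<1$. Since $a>p^*$, we have $\max f>1$, so there is $s\in\M\cap(0,1)$. Lemma \ref{lem:basic}, applied to $v=s^{1/a}U_\ep$ with small $\ep$, gives $D(\be)\ge D(0)+\be\G(v)>D(0)$ for all $\be>0$. Hence $\be_*=0$.

Suppose that $D(\be)$ has a maximizer $u$, which we take symmetric. Put $x=\|\na u\|_p$ and $y=\|u\|_p$. We claim that
\begin{equation}\label{eq:claim}
y^p\le C_*x^{p^*},\qquad C_*=C_*(N,p).
\end{equation}
Since $\G(u)>0$, there is $R>0$ with $u(R)=1$. We have $\int_{B_R}u^p\le\|u\|_{p^*}^{p^*}\le Cx^{p^*}$ and $c_0R^{N-p}\le T_u(R)\le x^p$. If $T_u(R)=c_0R^{N-p}$, then $u=(R/|z|)^k$ outside $B_R$, and \eqref{eq:claim} follows from $kp>N$.

Otherwise consider $V=U(\cdot/\ep)/U(R/\ep)$. The number $T_V(R)$ tends to $c_0R^{N-p}$ as $\ep\to0$, and it is at least $c\ep^{N-p}$ for $\ep\ge R$. So we can choose $\ep$ with $T_V(R)=T_u(R)$. Then $\ell=\max\{R,\ep\}$ satisfies $\ell^{N-p}\le Cx^p$. Outside $B_R$ we have $V\le\min\{1,C(\ell/|z|)^k\}$, hence $\int_{|z|>R}V^p\le C\ell^N\le Cx^{p^*}$. Let $v=u$ in $B_R$ and $v=V$ elsewhere. Then
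\[
\|\na v\|_p=x,\qquad \G(v)=\G(u),\qquad \|v\|_p^p\le C_*x^{p^*}.
\]
The function equal to $V$ in $B_R$ and to $u$ elsewhere has the same gradient norm as $V$. By \eqref{eq:Sob} and its equality cases, $\int_{|z|>R}u^{p^*}<\int_{|z|>R}V^{p^*}$ unless $u=v$. If \eqref{eq:claim} failed, we would therefore have $\|v\|_p<y$ and $\F(v)>\F(u)$, contrary to Lemma \ref{lem:basic}.

By \eqref{eq:claim} and $x^a+y^b=1$, we have $y\le y_0<1$ with $y_0$ independent of $\al,\be$. So $1\le D(\be)\le y_0^p+C(\al+\be)$, which is false for small $\al,\be$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We begin with the decay estimate. It says that the exterior energy of an almost extremal decays no faster than $r^{-k}$ until it reaches the size of the deficit.

\begin{lemma}\label{lem:tail}
Let $u\in W^{1,p}(\R^N)$ be symmetric, with $\|\na u\|_p=1$ and $1-S^{-p}\|u\|_{p^*}^p\le\de$, where $0<\de\le1/2$. Write $T=T_u$. There is $C=C(N,p)$ such that, for $0<r\le\rho$,
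\begin{align}
c_0r^{kp}u(r)^p\le r^kT(r)&\le C\rho^k\big(\de+T(\rho)\big),\label{eq:tail1}\\
T(\rho)&\le\de+c_0\rho^{N-p}u(\rho)^p+C(\|u\|_p/\rho)^{p^*}.\label{eq:tail2}
\end{align}
\end{lemma}
\begin{proof}
Put $Y(r)=c_0r^{N-p}u(r)^p$ and $Z(r)=\int_{|z|>r}u^{p^*}$. Apply \eqref{eq:Sob} to the function equal to $u$ in $B_r$ and to $u(r)(r/|z|)^k$ elsewhere. This gives
\[
1-T(r)+Y(r)\ge S^{-p}\big(\|u\|_{p^*}^{p^*}-Z(r)\big)^{p/p^*}\ge1-\de-CZ(r),
\]
that is,
\begin{equation}\label{eq:excess}
T(r)-Y(r)\le\de+CZ(r).
\end{equation}
By \eqref{eq:radial}, $Z(\rho)\le u(\rho)^{p^*-p}\|u\|_p^p\le C(\|u\|_p/\rho)^{p^*}$, which proves \eqref{eq:tail2}. The Sobolev inequality for $\min\{u,u(r)\}$ also gives $Z(r)\le CT(r)^{p^*/p}$.

The first inequality in \eqref{eq:tail1} is \eqref{eq:radial}, since $kp=k+N-p$. For the second, let $M=\max\{\de,T(\rho)\}$. We may assume that $T(r)>2M$. Put $T_j=2^{-j}T(r)$, and let $n\ge1$ be the largest integer with $T_n>M$. Choose $r=r_0<r_1<\dots<r_n<\rho$ with $T(r_j)=T_j$, and set $\lam_j=(r_j/r_{j+1})^k$ for $j<n$. Adding \eqref{eq:holder} on $(r_j,r_{j+1})$ and on $(r_{j+1},\infty)$, we find
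\[
\frac{Y(r_j)}{T_j}\le\Big(\frac{Y(r_j)}{T_j}\Big)^{1/p}\le2^{-1/p}\big((1-\lam_j)^{1/p'}+\lam_j^{1/p'}\big)\le1-c\big(\lam_j-\tfrac12\big)^2.
\]
The last step holds because the third expression is a uniformly concave function of $\lam_j\in(0,1)$, with maximum $1$ at $1/2$. Together with \eqref{eq:excess}, this yields
\[
|2\lam_j-1|\le C\Big((\de/T_j)^{1/2}+T_j^{(p^*-p)/(2p)}\Big).
\]
Since $2^{n-j}\de<T_j\le2^{-j}$, the sum of the right-hand sides is bounded by a constant depending only on $N,p$. Therefore
\[
r^kT(r)=r_n^kT_n\prod_{j<n}(2\lam_j)\le Cr_n^kT_n\le C\rho^kM.\qedhere
\]
\end{proof}

From now on (G1) is assumed. It implies that $G>0$ on $(0,\infty)$ and that
\begin{equation}\label{eq:doubling}
\sup_{[t,2t]}G\le C\int_{t/2}^tG(s)\,\frac{ds}s.
\end{equation}

Suppose that $\M\ne\{0\}$. We explain the meaning of $\theta$. If $\M\cap(0,1)=\emptyset$, then $1\in\M$, and
\[
D(0)-f(1-y^b)=K\big(1-(1-y^b)^{p^*/a}\big)-y^p\ge0.
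\]
This forces $b\le p$. As $y\to0$, the expression is of order $y^b$, unless $b=p$ and $Kp^*=a$. In the latter case $K\ge1$ because $f(1)\ge f(0)$, and $K\ne1$ because $f\not\equiv1$. So $p^*/a<1$, and the order is $y^{2p}$. In all cases,
\begin{equation}\label{eq:contact}
D(0)-f(1-y^b)\asymp y^{p/\theta}\quad\text{as }y\to0,\qquad\text{if }\theta>0.
\end{equation}

For small $\de>0$ define a length $\ep$ and two heights $h\le H$ by
\[
\ep^p=\frac{\de^\theta}{m(\de)},\qquad H=\ep^{-(N-p)/p},\qquad
h=\begin{cases}H,&N>p^2,\\ \de^{1/2}H,&N=p^2,\\ \de H,&N<p^2.\end{cases}
\]
Then $\ep^p=H^{p-p^*}$, $\ep^N=H^{-p^*}$, $\ep^{N/p}=H^{q_0-p^*}$ and $q_0=N/k$. Let $\Omega(t)=t^{q_+}$ if $N\ne p^2$, and $\Omega(t)=t^{q_+}(\log t)^{1/\theta}$ if $N=p^2$. The definition of $q_+$ gives
\begin{equation}\label{eq:Omega}
H\to\infty\quad\text{and}\quad\de H^{p^*}\asymp\Omega(H)\quad\text{as }\de\to0,\qquad\text{if }\theta>0\text{ or }N<p^2.
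\end{equation}
If $N<p^2$, then $q_0-p=(p^2-N)/(N-p)>0$, and a direct computation gives
\begin{equation}\label{eq:ident}
h=\de^{(N-\theta(N-p))/p^2},\qquad H^{q_0-p^*}=\de^\theta h^{q_0-p},\qquad \de=H^{q_+-p^*}.
\end{equation}
Still for $N<p^2$, if $\theta\ge1$, then $q_+\ge p^*-p'>q_0>p=q_-$. If $\theta<1$, then
\begin{equation}\label{eq:ident2}
h\to0,\qquad\de^\theta h^{q_--p}=\de,\qquad H^{q_+-q_0}=h^{q_--q_0}.
\end{equation}
In particular, $q_+-q_0$ and $q_0-q_-$ have the same sign.

\begin{lemma}\label{lem:upper}
Let $u$ be symmetric, with
\[
c\le\|\na u\|_p\le1,\qquad\|u\|_p^p\le C\de^\theta,\qquad S^{p^*}\|\na u\|_p^{p^*}-\|u\|_{p^*}^{p^*}\le C\de.
\]
For small $\de$ we have $\G(u)\le C(A_1+A_2+A_3)$, where, with a constant $C_0\ge2$,
\[
A_1=\de^\theta\sup_{t\le C_0h}\frac{G(t)}{t^p},\qquad A_2=H^{q_0-p^*}\int_h^H\frac{G(t)}{t^{q_0+1}}\,dt,\qquad A_3=\frac{G(H)}{H^{p^*}}.
\]
\end{lemma}
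\begin{proof}
The set $\{u\le C_0h\}$ contributes at most $CA_1$ to $\G(u)$. By (G1), the set $\{u>H\}$ contributes at most $A_3\|u\|_{p^*}^{p^*}$. This settles the case $N>p^2$.

Let $N\le p^2$ and $y=\de^{\theta/p}$. Lemma \ref{lem:tail}, applied to $u/\|\na u\|_p$, gives
\begin{equation}\label{eq:pointwise}
r^{kp}u(r)^p\le C\rho^k\big(\de+\rho^{N-p}u(\rho)^p+(y/\rho)^{p^*}\big),\qquad r\le\rho.
\end{equation}
We claim that there is $\rho_0$ such that
\[
r^{kp}u(r)^p\le C\ep^k\quad\text{for }r\le\rho_0,\qquad u(r)\le Ch\quad\text{for }r\ge\rho_0.
\]
If $N<p^2$, take $\rho=\rho_0=y\de^{-1/p}$. By \eqref{eq:radial}, the right side of \eqref{eq:pointwise} is at most $C\rho_0^k\de=C\ep^k$, and $u(\rho_0)\le Cy\rho_0^{-N/p}=Ch$.

If $N=p^2$, then $k=p$. Take $\rho_0=y\de^{-1/(2p)}$ and integrate \eqref{eq:pointwise} against $d\rho/\rho$ over $[\rho_0,y\de^{-1/p}]$. Each of the three terms on the right contributes at most $Cy^p$. Hence $r^{kp}u(r)^p\le Cy^p/\log(1/\de)=C\ep^k$ for $r\le\rho_0$. Also $u(\rho_0)\le Cy^{1-p}\de^{1/2}\le Ch$. The claim follows.

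For a suitable $C_0\geq 2$ we deduce that
\[
|\{u>t\}|\le C\ep^{N/p}t^{-q_0}=CH^{q_0-p^*}t^{-q_0},\qquad t\ge C_0h.
\]
By \eqref{eq:doubling}, the set $\{t<u\le2t\}$ then contributes at most $CH^{q_0-p^*}\int_{t/2}^tG(s)s^{-q_0-1}ds$. Summing over $t=2^jC_0h<H$, $j\geq0$, gives at most $CA_2$.
\end{proof}

The next lemma gives the matching necessary bounds.

\begin{lemma}\label{lem:lower}
Suppose that $\be_*>0$ and $\M\ne\{0\}$. There is $C_1\ge1$ such that, for small $\de$,
\begin{equation}\label{eq:lower}
G(C_1H)\le C\de H^{p^*},\qquad\int_{C_1\de H}^{H/C_1}\frac{G(t)}{t^{q_0+1}}\,dt\le C\de H^{p^*-q_0}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $x,y$ with $x^a+y^b=1$, $x\ge c$, $y^p\ge c\de^\theta$ and $D(0)-f(x^a)\le C\de$. If $\theta=0$, take $x^a\in\M\cap(0,1)$. If $\theta>0$, take $y^p=\de^\theta$ and use \eqref{eq:contact}. With a small constant $c_1>0$, put
\[
\eta=c_1\ep,\qquad R=\eta\de^{-1/k},\qquad v=x\big(U_\eta-U_\eta(R)\big)_+.
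\]
Then $\|\na v\|_p\le x$, and $\|v\|_p\le y$ by \eqref{eq:mass}. We have $(U-t)_+^{p^*}\ge U^{p^*}-p^*tU^{p^*-1}$, $U^{p^*-1}\in L^1$ and $U(\de^{-1/k})\le C\de$. Hence $\|v\|_{p^*}^{p^*}\ge x^{p^*}(S^{p^*}-C\de)$. Lemma \ref{lem:basic} with $\be=\be_*$ now gives
\[
\be_*\G(v)\le D(0)-y^p-\al\|v\|_{p^*}^{p^*}\le C\de.
\]
For large $C_1$ we have $v\le C_1H$, so (G1) implies $\G(v)\ge cG(C_1H)H^{-p^*}$. This is the first bound. For $\eta\le r\le R/2$ we have $v(r)\asymp r|v'(r)|\asymp H(\ep/r)^k$. The substitution $t=v(r)$ therefore gives
\[
\G(v)\ge c\,\ep^N\int_{v(R/2)}^{v(\eta)}G(t)\Big(\frac Ht\Big)^{q_0}\frac{dt}t.
\]
Since $v(R/2)\asymp\de H$ and $v(\eta)\asymp H$, the second bound follows for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) is contained in Lemma \ref{lem:basic}, and the last sentence of (1) follows from Theorem \ref{thm:threshold}.

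\emph{Step 1: necessity of {\rm(V)}.} Let $\be_*>0$ and $0\in\M$, so that $D(\be_*)=1$. Fix a nonzero $w\in C_c^\infty$ with $0\le w\le1$. For small $t>0$ let $v=t\,w(\cdot/R)$, with $R$ chosen so that $\|v\|_p=1/2$. Then $R^N\asymp t^{-p}$ and $x:=\|\na v\|_p\asymp t^{p/N}$. By (G1) and Lemma \ref{lem:basic},
\[
c\,G(t)t^{-p}\le\be_*\G(v)\le1-(1-x^a)^{p/b}\le Ct^{ap/N}.
\]

\emph{Step 2: necessity of {\rm(C)}.} Let $\be_*>0$ and $\M\ne\{0\}$. First let $N\ge p^2$. The first bound in \eqref{eq:lower} reads
\[
G(C_1H)/H^p\le C\de^{1-\theta}m(\de).
\]
Here $H=1$ if $N>p^2$ and $\theta=0$, and $H\to\infty$ otherwise. So (G1) excludes $\theta<1$, and it excludes $\theta=1$ when $N>p^2$. If $\theta=1$ and $N=p^2$, then $q_0=p$ and $\de H\to0$. The second bound in \eqref{eq:lower} then gives
\[
\int_1^{H/C_1}G(t)t^{-p-1}dt\le C\log(1/\de)\le C\log H,
\]
again contrary to (G1). Thus $\theta>1$. As $H$ takes all large values, \eqref{eq:lower} and \eqref{eq:Omega} give $G=O(\Omega)$ at infinity. This is (C1) or (C2).

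Now let $N<p^2$. In the same way, $G(t)=O(t^{q_+})$ at infinity. If $\theta\ge1$, this is (C3), since $q_+>q_0$ and $q_-=p$. If $\theta<1$, then \eqref{eq:lower} and \eqref{eq:ident2} give
\[
\int_{C_1h}^{H/C_1}G(t)t^{-q_0-1}dt\le CH^{q_+-q_0}=Ch^{q_--q_0},
\]
with $h\to0$ and $H\to\infty$. Hence $q_+\ge q_0$, and (C4) holds in case of equality. If $q_+>q_0$, then \eqref{eq:doubling} gives $G(2C_1h)\le Ch^{q_-}$, so (C3) holds.

\emph{Step 3: the upper estimate.} Assume the conditions in (1). Let $u_n\in\Sigma$ be symmetric with $\de_n:=D(0)-J_0(u_n)\to0$. We have $\de_n>0$, since attainment of $D(0)$ would mean $N>p^2$ and $\theta=0$, contrary to (C). We show that, along a subsequence,
\begin{equation}\label{eq:goal}
\G(u_n)=O(\de_n),\qquad\text{and}\qquad\G(u_n)=o(\de_n)\ \text{ if the conditions hold strictly.}
\end{equation}
Put $x_n=\|\na u_n\|_p$. Then $\de_n$ is the sum of two nonnegative terms:
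\begin{equation}\label{eq:split}
\de_n=\big(D(0)-f(x_n^a)\big)+\al\big(S^{p^*}x_n^{p^*}-\|u_n\|_{p^*}^{p^*}\big).
\end{equation}
So we may assume that $x_n^a\to s\in\M$.

Suppose that $s=0$. Then (V) holds, and (G1) forces $a<p^*$. Hence $\de_n\ge1-f(x_n^a)\ge cx_n^a$. Splitting at the height $t_n=x_n^{N/p}$, which satisfies $t_n^{p^*-p}=x_n^{p^*}$, we get
\[
\G(u_n)\le\sup_{t\le t_n}\frac{G(t)}{t^p}+\frac{G(t_n)}{t_n^{p^*}}S^{p^*}x_n^{p^*}\le C\sup_{t\le t_n}\frac{G(t)}{t^p}.
\]
Since $t_n^{ap/N}=x_n^a$, this proves \eqref{eq:goal}.

Suppose that $s>0$. By \eqref{eq:split} and \eqref{eq:contact}, Lemma \ref{lem:upper} applies with $\de=\de_n$. (For $\theta=0$ the bound on $\|u_n\|_p$ is trivial.) By \eqref{eq:Omega}, $A_3=O(\de)$ under (C1)--(C3), and $A_3=o(\de)$ in the strict case. It remains to treat $A_1$ and $A_2$, and the case (C4).

Under (C1), $q_+>p$, $A_2=0$ and $A_1=O(H^{p-p^*}H^{q_+-p})=O(\de)$. In the strict case $A_1=o(\de)$.

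Under (C2), $q_+>p=q_0$ and $\de^\theta=H^{p-p^*}\log(1/\de)=o(\de)$. Since $h=\de^{1/2}H$,
\[
A_1\le C\de^\theta+C\de^{(q_+-p)/2}\log(1/\de)\,\frac{\Omega(H)}{H^{p^*}}=o(\de).
\]
In $A_2$, the range $t\le2$ contributes $O(H^{p-p^*}\log(1/\de))=o(\de)$. The range $t\ge2$ contributes $O(\Omega(H)H^{-p^*})=O(\de)$, and $o(\de)$ in the strict case.

Under (C3), $q_-<q_0<q_+$. The range $t\ge1$ contributes $O(H^{q_+-p^*})=O(\de)$ to $A_2$, and $o(\de)$ in the strict case. If $h>1$, then \eqref{eq:ident} gives
\[
A_1\le C\de^\theta h^{q_+-p}=C\de\,(h/H)^{q_+-q_0}=o(\de).
\]
If $h\le1$, then by \eqref{eq:ident} both $A_1$ and the remaining part of $A_2$ are $O(\de^\theta h^{q_--p})$. For $\theta>1$ this is $O(\de^\theta)=o(\de)$. For $\theta\le1$ we have $\de^\theta h^{q_--p}=\de$ and $h\to0$. So these terms are $O(\de)$, and $o(\de)$ in the strict case.

Under (C4), $\theta<1$ and $H^{q_0-p^*}=\de^\theta h^{q_0-p}=\de$. By \eqref{eq:doubling}, $G(t)\le Ct^{q_0}$ for all $t>0$. Hence $A_1$, $A_2$ and $A_3$ are all $O(\de)$. This proves \eqref{eq:goal}.

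\emph{Step 4: conclusion.} Assume the conditions in (1), and let $u_n$ be a symmetric minimizing sequence for \eqref{eq:beta}. Thus $\de_n/\G(u_n)\to\be_*$, where $\de_n=D(0)-J_0(u_n)$. The functional $\G$ is bounded on $\Sigma$. If $\be_*=0$, then $\de_n\to0$, contradicting \eqref{eq:goal}. This completes (1).

If the conditions hold strictly, then \eqref{eq:goal} shows that $\de_n\not\to0$, and hence $\G(u_n)\not\to0$. Also $J_{\be_*}(u_n)\to D(0)=D(\be_*)$. By Proposition \ref{prop:compact}, $D(\be_*)$ is attained. Together with Theorem \ref{thm:threshold}, this gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the definition of $\al_\ga$, we have $\M=\{0\}$ for $\al<\al_\ga$, $0\in\M$ for $\al=\al_\ga$, and $0\notin\M$ for $\al>\al_\ga$. Condition (V) means $q\ge p+\ga p/N$.

If $\ga\le p$, then $f$ is strictly convex and $\al_\ga=S^{-p^*}$. So for $\al\ge\al_\ga$ we have $1\in\M\subset\{0,1\}$ and $\theta=p/\ga$, and (C) is the bound on $q$ in (iii).

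If $\ga>p$, then $1\notin\M$, so $\theta=0$ for $\al>\al_\ga$. The same is true for $\al=\al_\ga$ when $p<\ga<p^*$. Indeed, the function whose infimum defines $\al_\ga$ then blows up at $0$ and falls below its value at $1$, so the infimum is attained. For $\al=\al_\ga$ and $\ga\ge p^*$, (V) fails, in agreement with (iv). Finally, let $\theta=0$. A power satisfies (C) only through (C3), and for $N<p^2$ the inequality $q_+>q_0$ is equivalent to $p^3>N^2$. This gives (ii).
\end{proof}

\section{Further remarks}
It is natural to ask whether the growth of $G$ also decides attainment at $\be_*$ in the borderline case. It does not, even for the usual norm of $H^1(\R^4)$.

\begin{proposition}\label{prop:border}
Let $N=4$, $p=a=b=2$, $G(t)=t^3$ and $0<K<1$. Then $\M=\{0\}$ and $\be_*>0$. The supremum $D(\be_*)$ is not attained if $K\le1/2$, and it is attained if $K$ is close to $1$.
\end{proposition}
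\begin{proof}
Here $f(s)=1-s+Ks^2$, so $\M=\{0\}$ and $D(0)=1$. Corollary \ref{cor}(i) gives $\be_*>0$. Let $B$ be the best constant in $\|u\|_3^3\le B\|\na u\|_2^2\|u\|_2$. For $u\in\Sigma$ and $s=\|\na u\|_2^2$,
\begin{equation}\label{eq:quot}
\frac{1-Ks}{B\sqrt{1-s}}\le\frac{1-J_0(u)}{\|u\|_3^3}\le\frac s{\|u\|_3^3}.
\end{equation}
Rescaling almost extremals for $B$ so that they lie in $\Sigma$ with $s\to0$, we get $\be_*\le1/B$. If $K\le1/2$, the left side of \eqref{eq:quot} exceeds $1/B$ for all $s\in(0,1)$. So $\be_*=1/B$ and $J_{\be_*}<1=D(\be_*)$ on $\Sigma$.

For $K=1$, Corollary \ref{cor} gives $\be_*=0$. Hence the middle quotient in \eqref{eq:quot} is less than $1/B$ for some $u\in\Sigma$. The same $u$ shows that $\be_*<1/B$ for $K<1$ close to $1$. For such $K$, \eqref{eq:quot} shows that $s$ stays away from $0$ along a symmetric minimizing sequence $u_n$ for \eqref{eq:beta}. Since $1-J_0(u)\ge(1-K)s$, we have $\G(u_n)\not\to0$. The sequence is maximizing for $D(\be_*)$, and Proposition \ref{prop:compact} applies.
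\end{proof}

We do not have an explicit criterion, involving the value of $\al$, that covers all borderline cases at $\be=\be_*$.

\end{document}
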